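# Accuracy of the BCS Energy Gap for the Attractive Hubbard Chain at All Couplings and Densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bethe Ansatz energy gap $\Delta$ of the attractive Hubbard chain is compared analytically with the BCS gap $\Delta_\circ$. We prove that $\Delta$ decreases strictly as the density $n$ rises to half-filling, and that $\Delta<\Delta_\circ$ for every coupling and every nonzero density. The size of the error is governed by the single parameter $g=|U|/[t\sin(\pi n/2)]$. Over the whole phase diagram, $\Delta/\Delta_\circ$ lies between constant multiples of $\min(1,\sqrt g)$, and it tends to one if and only if $g\to\infty$. As $g\to0$ it is asymptotic to $\sqrt g/2\pi$ uniformly in $n$, including the dilute limit and the crossover to half-filling.

## 1. INTRODUCTION

The attractive Hubbard chain is one of the few lattice models in which BCS theory can be tested against an exact solution [1,2]. Marsiglio [3] made this test numerically. The BCS ground state energy was accurate to a few per cent, but the gap was not. In the cases computed, the exact gap fell monotonically with density and the BCS gap lay above it, sometimes by an order of magnitude. Further comparisons appear in Refs. [4,5], and finite size corrections in Ref. [6].

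Away from half-filling, the analytical results on the exact gap are mainly expansions. Larkin and Sak [7] and Woynarovich and Penc [8] found its weak coupling form at fixed density; see also Ref. [9]. The continuum limit is treated in Refs. [10,11]. Mariño and Reis [12] found the weak coupling BCS gap at fixed density, and noted that it has the correct exponent and the wrong prefactor.

These expansions do not control intermediate coupling. The Bethe Ansatz expansion is also singular near half-filling, since the Fermi rapidity contains a term $U\ln\cos^2(\pi n/2)$ [9]. To our knowledge, neither the monotonicity nor the sign of the BCS error has been proved.

Here we prove both for all parameters, and determine the order of the ratio of the two gaps everywhere. We also prove that the Larkin-Sak formula holds uniformly in density. As in Ref. [3], the Lieb-Wu integral equations are taken as the exact solution in the bulk limit. We use positivity arguments of the kind found in Refs. [13,14], and the Wiener-Hopf factorization of Refs. [13,15].

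Section 2 puts both theories in a form suitable for inequalities. Section 3 states and proves the results, and Section 4 summarizes them.

## 2. FORMALISM

### A. The Model

We set $t=1$ and let $U>0$ be the strength of the attraction:
$$H=-\sum_{i,\sigma}\big(c^\dagger_{i\sigma}c_{i+1,\sigma}+{\rm h.c.}\big)-U\sum_i n_{i\uparrow}n_{i\downarrow}.$$
By particle-hole symmetry we may take $0<n\le1$. Throughout,
$$u=\frac U4,\quad \ell=\frac U{2\pi},\quad k_F=\frac{\pi n}2,\quad v=\sin k_F,\quad g=\frac Uv,\quad \beta=\frac v\ell=\frac{2\pi}g .$$
At zero density both theories give the gap [3]
$$\delta=2\big(\sqrt{1+u^2}-1\big),\qquad \frac{u^2}{\sqrt{1+u^2}}\le\delta<u^2. \tag{1}$$

### B. The Lieb-Wu Equations

Let $*$ denote convolution on the real line, and define
$$a_j(x)=\frac{ju}{\pi(x^2+j^2u^2)},\qquad S(x)=\frac1{2\pi\ell\cosh(x/\ell)},\qquad R=a_1*S .$$
Their Fourier transforms are $e^{-ju|\omega|}$, $1/(2\cosh u\omega)$ and $1/(1+e^{2u|\omega|})$. All three kernels are positive, even and decreasing for $x>0$. Both $S$ and $R$ have integral $1/2$, and $R\le C\ell/(\ell^2+x^2)$. Here and below, $C$ denotes an absolute constant.

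Let $w=\sqrt{1-x^2}$ and $\rho_0=1/(\pi w)$ on $(-1,1)$, both zero elsewhere. Put $\sigma_0=a_1*\rho_0$ and $\varepsilon_0=-4a_1*w$. With $z=x+iu=\sin(\theta+i\alpha)$ and $|\theta|<\pi/2$, these Poisson integrals are
$$\pi\sigma_0={\rm Re}\frac1{\sqrt{1-z^2}}=\theta'(x)=\frac{\cos\theta\cosh\alpha}{\cos^2\theta+\sinh^2\alpha},\qquad \varepsilon_0=4u-4\sqrt{u^2+\cos^2\theta},$$
$$\varepsilon_0'=4\,{\rm Re}\frac z{\sqrt{1-z^2}}=4P\sin\theta,\qquad P=\frac{\cos^3\theta}{\cos^4\theta+u^2}. \tag{2}$$
For $x\ge0$ we have
$$\sin\theta\le x,\qquad \theta'\cos\theta\le1,\qquad P\cos\theta\le1,\qquad P^2\le\frac{3\sqrt3}{16u}. \tag{3}$$
The last bound follows by maximizing over $\cos\theta$. Hence $P^2-1\le P^2\sin^2\theta\le P^2x\le0.21x/\ell$, and
$$\varepsilon_0'(x)\le4x\sqrt{1+0.21\,x/\ell}. \tag{4}$$

Let $\chi$ be the indicator function of $[-B,B]$, and $\bar\chi=1-\chi$. At magnetization $s$ the Lieb-Wu equations are [2,3]
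$$\rho(q)=\frac1{2\pi}+\cos q\,(a_1*\chi\sigma)(\sin q),\qquad \sigma+a_2*\chi\sigma=\int_{-Q}^Qa_1(x-\sin q)\rho(q)\,dq,$$
with $\int_{-Q}^Q\rho=1-2s$ and $\int\chi\sigma=n/2-s$. The energy per site is $E=-U(n/2-s)-2\int_{-Q}^Q\rho\cos q\,dq$. The gap is defined by $2\Delta=\partial E/\partial s$ at $s=0^+$.

At $s=0$ we use the density, dressed charge and dressed energy, defined for all real $x$ by
$$\sigma+a_2*\chi\sigma=\sigma_0,\qquad \xi+a_2*\chi\xi=1,\qquad \varepsilon+a_2*\chi\varepsilon=\varepsilon_0+2h. \tag{5}$$
The constant $h$ is fixed by $\varepsilon(\pm B)=0$. Since $\int_{-B}^Ba_2<1$, each equation has a unique bounded solution, which depends smoothly on $B$.

A small $s$ removes a weight $2s$ from $\rho$ at $q=\pi$, so $\sigma_0$ is replaced by $\sigma_0-2sa_1$. The symmetry of the kernel then gives
$$E=-(U+2h)(n/2-s)-4s+\int\chi\varepsilon\,(\sigma_0-2sa_1)+o(s).$$
At fixed $h$, the derivative of $\int\chi\varepsilon\sigma_0$ with respect to $B$ is $2\sigma(B)\varepsilon(B)=0$. We recover the standard expression
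$$\Delta=2u-2+h-(a_1*\chi\varepsilon)(0), \tag{6}$$
which tends to $\delta$ as $B\to0$.

If $f+a_2*\chi f=f_0$, inverting $1+a_2*$ on the whole line gives
$$f=f_0-R*f_0+R*\bar\chi f,\qquad a_1*\chi f=S*f_0-S*\bar\chi f. \tag{7}$$
In particular,
$$\xi=\tfrac12+R*\bar\chi\xi,\qquad \sigma=S*\rho_0+R*\bar\chi\sigma,\qquad \varepsilon'=-4S*w'+R*\bar\chi\varepsilon'. \tag{8}$$
These equations are solved by iteration, and every term is positive. For the odd function $\varepsilon'$ this holds on $x>0$, because $K(x-y)>K(x+y)$ for $x,y>0$ when $K$ is any of our kernels. Substituting back into Eq. (5), we obtain
$$\tfrac12<\xi<1,\qquad 0<\sigma\le\sigma_0,\qquad 0<-4S*w'\le\varepsilon'\le\varepsilon_0'\quad(x>0). \tag{9}$$

Define
$$D=1-2a_1*\chi\xi=2S*\bar\chi\xi,\qquad 0<D<1. \tag{10}$$
Since $n=2\int\chi\sigma=2\int\chi\xi\sigma_0$, the density has two representations:
$$k_F=\int_{-B}^B\theta'\xi\,dx=\int_0^1\frac{1-D(x)}{\sqrt{1-x^2}}\,dx. \tag{11}$$

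Equations (6) and (7) give $\Delta=\Delta_1+T$, where $T=(S*\bar\chi\varepsilon)(0)$. The term $\Delta_1=2u-2+4(R*w)(0)$ is the gap at half-filling, $B=\infty$. It has the known Bessel series [1,3]
$$\Delta_1=\frac8\pi\sum_{j\ge0}\frac{K_1\big((2j+1)/\ell\big)}{2j+1}. \tag{12}$$
Using $S\le e^{-x/\ell}/(\pi\ell)$, an integration by parts and Eq. (9), we find
$$0\le T\le\frac2\pi\int_B^\infty e^{-x/\ell}\varepsilon_0'(x)\,dx. \tag{13}$$

### C. The BCS Equations

Let $\langle\cdot\rangle$ denote the average over an angle. Write $d>0$ for the order parameter and $-m$ for the chemical potential including the Hartree shift. Then [3]
$$1=U\Big\langle\frac1{2E_q}\Big\rangle,\qquad 1-n=\Big\langle\frac{m-2\cos q}{E_q}\Big\rangle,\qquad E_q=\sqrt{(m-2\cos q)^2+d^2}.$$
We have $m\ge0$ because $n\le1$. The BCS gap is $\Delta_\circ=\min_qE_q$, which equals $d$ when $m\le2$. What follows applies to every solution with $d>0$.

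These integrals are elliptic [12], and a Möbius transformation makes them easy to estimate. There are unique $0\le r<1$ and $\tau>0$ such that
$$\zeta\equiv\frac{m+id}2=\frac{r+i\tau}{1+ir\tau}.$$
Put
$$V^2=\frac{1-r^2}{1+r^2\tau^2},\qquad k=\frac1{\sqrt{1+\tau^2}},\qquad k'=\tau k .$$
Then $d=2\tau V^2$, and $m\le2$ is equivalent to $r\tau^2\le1$.

Substitute $\cos q=(r+y)/(1+ry)$ with $y=\cos\psi$. This gives
$$dq=\frac{\sqrt{1-r^2}}{1+ry}\,d\psi,\qquad \zeta-\cos q=\frac{(1-r^2)(i\tau-y)}{(1+ir\tau)(1+ry)}.$$
The gap equation becomes $V=u\langle(\tau^2+y^2)^{-1/2}\rangle$. In terms of the complete elliptic integral $K$ of modulus $k$ and the arithmetic-geometric mean,
$$V=\ell kK,\qquad d=2kk'\ell^2K^2,\qquad M\equiv\frac uV={\rm AGM}\big(\tau,\sqrt{1+\tau^2}\big). \tag{14}$$

After symmetrizing in $y$, the number equation becomes
$$1-n=\tilde r\,\Big\langle W\sqrt{k'^2+k^2y^2}\Big\rangle,\qquad W=\frac{\sqrt{1-r^2}}{1-r^2y^2},\qquad \tilde r=\sqrt{1-V^2}\ge r .$$
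Here $\langle W\rangle=1$ and $\langle W|y|\rangle=2\arcsin r/(\pi r)$, which increases with $r$. The square root lies between $|y|$ and $k'+(1-k')|y|$. Therefore
$$\frac2\pi\arcsin r\le1-n\le k'+(1-k')\frac2\pi\arcsin\tilde r .$$
The left inequality gives $v\le\sqrt{1-r^2}\le V/k$. The right one gives $k_F\ge(1-k')\arcsin V$, and so $v\ge(1-k')V$. Thus
$$(1-k')kK\le\beta\le K. \tag{15}$$

## 3. RESULTS

The following statements hold for $U>0$ and $0<n\le1$.

**(I)** At fixed $U$, the exact gap $\Delta$ is strictly decreasing in $n$.

**(II)** $\Delta<\Delta_\circ$. If $g\ge2$, and hence at every density if $U\ge2$, then $\Delta<\delta<\Delta_\circ$.

**(III)** As $g\to0$, uniformly in $n$,
$$\Delta=(1+o(1))\,\Delta_*,\qquad \Delta_*\equiv\frac{8v^2e^{-\beta}}{\sqrt{2\pi\beta}}=\frac4\pi\sqrt{Uv^3}\,e^{-2\pi v/U},$$
and $\Delta/\Delta_\circ=(1+o(1))\sqrt g/2\pi$.

**(IV)** There are absolute constants $C_1,C_2>0$ such that
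$$C_1\min(1,\sqrt g)\le\frac\Delta{\Delta_\circ}\le C_2\min(1,\sqrt g).$$
Along any sequence of parameters, $\Delta/\Delta_\circ\to1$ if and only if $g\to\infty$.

### A. Density Dependence of the Exact Gap

Differentiating Eq. (5) with respect to $B$ gives $dn/dB=4\sigma(B)\xi(B)>0$. By Eq. (11), $n$ rises from 0 to 1 as $B$ goes from 0 to $\infty$.

Because $\varepsilon(\pm B)=0$, we also have $\partial_B\varepsilon=2\xi\,dh/dB$. Differentiating the condition $\varepsilon(B)=0$ yields $dh/dB=-\varepsilon'(B)/2\xi(B)$. Equations (6) and (10) now give
$$\frac{d\Delta}{dB}=-\frac{D(0)\,\varepsilon'(B)}{2\xi(B)},\qquad \frac{d\Delta}{dk_F}=-\frac{D(0)\,\varepsilon'(B)}{4\pi\sigma(B)\xi(B)^2}. \tag{16}$$
Both derivatives are negative by Eqs. (9) and (10). This proves (I), and shows that $\Delta<\delta$.

### B. The Sign of the BCS Error

We divide the phase diagram at $k'=0.1$. On one side the BCS gap exceeds $\delta$. On the other, both gaps can be compared with $8v^2e^{-\beta}$.

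**The region $k'>0.1$.** Here $\tau>0.1$, and we show that $\Delta_\circ>\delta$ in three cases.

1. Suppose $m>2$. Then $E_q<\Delta_\circ+2-2\cos q$ for $q\ne0$. The gap equation gives $1>2u/\sqrt{(\Delta_\circ+2)^2-4}$, which is the claim.

2. Suppose $m\le2$ and $\tau>1$. By Eq. (14), $d>\delta$ is equivalent to $2\tau+\tau^2V^2>M^2$. Since $r\tau^2\le1$, we have $V^2\ge1-\tau^{-2}$. The left side is thus at least $\tau^2+2\tau-1>\tau^2+1\ge M^2$.

3. Suppose $0.1<\tau\le1$. Two steps of the AGM iteration give $M\le[(1+\tau^2)^{1/4}+\tau^{1/2}]^2/4$. Hence $M^2\le2\tau$ provided that
$$(\tau+1/\tau)^{1/4}+\tau^{1/4}\le32^{1/4}=2.378\ldots$$
The left side is convex in $\ln\tau$, and is below $2.35$ at $\tau=0.1$ and at $\tau=1$. So $d=2\tau V^2\ge u^2>\delta$.

**The BCS gap for $k'\le0.1$.** Put $\lambda=(1-k')k$, so that $1-\lambda\le1.05k'$. We use the inequality $K\ge\ln(4/k')$ [16]. Equation (15) gives
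$$\beta\ge\lambda K\ge0.895\ln40>3.25. \tag{17}$$
The function $\beta^2e^{-\beta}$ decreases for $\beta\ge2$. By Eq. (14),
$$\frac{\Delta_\circ}{8v^2e^{-\beta}}\ge\frac{kk'e^{\lambda K}}{4\lambda^2}\ge\frac{(k'/4)^{1-\lambda}}{(1-k')^2}\ge\exp\big\{-k'[1.05\ln(4/k')-2]\big\}>0.82. \tag{18}$$
In the last step, $k'[1.05\ln(4/k')-2]$ increases on $(0,0.1]$ and is less than $0.188$ at the endpoint.

**The Fermi rapidity.** To bound the exact gap we need a lower bound on $b=B/\ell$. Equation (11) reads
$$k_F=\theta(B)+\int_{-B}^B\theta'\,(\xi-\tfrac12)\,dx. \tag{19}$$
By concavity, $v\le\sin\theta(B)+[k_F-\theta(B)]\cos\theta(B)$. For $|x|\le B$, Eq. (3) gives $\theta'(x)\cos\theta(B)\le1$. Hence $v\le B+\int\chi(\xi-\frac12)$.

Now use $\xi<1$, and $\xi-\frac12\le R*\bar\chi$ together with Parseval's identity. These give, respectively,
$$\beta\le2b,\qquad \beta\le b+\frac1\pi\int_0^\infty\frac{1-\cos2b\omega}{\omega^2}\tanh\frac{\pi\omega}2\,d\omega. \tag{20}$$
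We have $\tanh x\le\frac32(1-e^{-2x})-\frac12(1-e^{-4x})$ for $x\ge0$, and
$$J_a\equiv\int_0^\infty\frac{(1-\cos2b\omega)(1-e^{-a\omega})}{\omega^2}d\omega=\frac a2\ln\Big(1+\frac{4b^2}{a^2}\Big)+2b\arctan\frac a{2b}.$$
So $\beta\le b+I(b)$, where $I=(3J_\pi-J_{2\pi})/2\pi$. With $x=\pi/b$,
$$\pi\frac d{db}\Big(I-\tfrac12\ln b\Big)=3\arctan\frac x2-\arctan x-\frac x2=\int_0^x\frac{y^2(5-y^2)\,dy}{2(4+y^2)(1+y^2)}.$$
This is nonnegative for $b\ge\pi/\sqrt5$. As $b\to\infty$, $I-\frac12\ln b$ tends to $\frac12\ln(8e/\pi)$, and $8e/\pi<7$. Therefore
$$\beta\le b+\tfrac12\ln(7b)\qquad(b\ge\pi/\sqrt5). \tag{21}$$

**The exact gap for $\beta\ge3.25$.** Since $b\ge\beta/2>\pi/\sqrt5$, Eq. (21) applies. Thus $b\ge b_*$, where $b_*+\frac12\ln(7b_*)=\beta$. Here $b_*>1.9$, and consequently $b_*<\beta-1$.

Equations (4) and (13), followed by Jensen's inequality with weight $ye^{-y}$, give
$$T\le\frac{8\ell^2}\pi\int_{b_*}^\infty y\sqrt{1+0.21y}\,e^{-y}dy\le\frac{8\ell^2}\pi(b_*+1)\sqrt{1+0.21(b_*+2)}\,e^{-b_*}.$$
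Inserting $e^{-b_*}=\sqrt{7b_*}\,e^{-\beta}$ and $b_*<\beta-1$, we find
$$\frac T{8v^2e^{-\beta}}\le\frac1\pi\sqrt{7\Big(0.21+\frac1\beta-\frac{1.21}{\beta^2}\Big)}<0.55,$$
because $1/\beta-1.21/\beta^2\le1/4.84$.

For the other term we use $K_1(x)\le\sqrt{\pi/2x}\,e^{-x}(1+3/8x)$ [16]. Since $1/\ell\ge\beta\ge3.25$, Eq. (12) gives
$$\Delta_1\le8e^{-1/\ell}\sqrt{\frac\ell{2\pi}}\;\frac{1+3\ell/8}{1-e^{-2/\ell}}<0.25\times8e^{-1/\ell}\le0.25\times8v^2e^{-\beta}.$$
The last step again uses the decrease of $\beta^2e^{-\beta}$. Adding the two terms,
$$\Delta<0.80\times8v^2e^{-\beta}. \tag{22}$$

For $k'\le0.1$, Eqs. (17), (18) and (22) give $\Delta<\Delta_\circ$. For $k'>0.1$ we have $\Delta<\delta<\Delta_\circ$. By Eq. (17), $g\ge2$ forces $k'>0.1$. This proves (II).

### C. Weak Coupling, Uniformly in Density

Let $\beta\to\infty$. Then $\ell\to0$, and $b\to\infty$ by Eq. (20).

The BCS gap is immediate. Equation (15) forces $k'\to0$, so $K=\ln(4/k')+o(1)$ and $K-\beta=O(k'K)\to0$. By Eq. (14),
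$$\Delta_\circ=(1+o(1))\,8v^2e^{-\beta}. \tag{23}$$
For the exact gap we evaluate the derivative (16) and integrate it from half-filling.

**The edge problem.** Measure rapidities in units of $\ell$ and write $x=B+\ell y$. Then $\xi$ and $D$ depend only on $y$ and $b$, and we denote them by $\xi(b+y)$ and $D(b+y)$. The limiting equation is
$$f(y)+\int_{-\infty}^0a_2(y-y')f(y')\,dy'=j(y). \tag{24}$$
In the form (7) it is a contraction, so it has at most one bounded solution.

Let $\xi_\infty$ be the solution for $j=1$, so that $\xi_\infty(y)=\frac12+\int_0^\infty R(y-y')\xi_\infty(y')dy'$. The Wiener-Hopf factorization [13,15] is
$$1+e^{-\pi|\omega|}=2G(i\omega)G(-i\omega),\qquad G(p)=\frac{\sqrt\pi\,(p/2e)^{p/2}}{\Gamma\big((1+p)/2\big)}.$$
It gives $\int_0^\infty e^{-py}\xi_\infty\,dy=G(p)/p$ and $\xi_\infty(0)=G(\infty)=1/\sqrt2$.

In Eq. (8) the other edge contributes at most $\int_{2b}^\infty R\le C/b$. Hence $0\le\xi(b+y)-\xi_\infty(y)\le C/b$ for $y\ge0$. From Eq. (10),
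$$D(b+y)\to F(y)\equiv2\int_0^\infty S(y-y')\xi_\infty(y')dy',\qquad D(b+y)\le Ce^y\quad(-b\le y\le0),$$
$$\xi(B)^2\to\frac12,\qquad D(0)=(1+o(1))\frac4\pi G(1)e^{-b},\qquad G(1)=\sqrt{\frac\pi{2e}}. \tag{25}$$

We also need the tail of $D$. Write $1-D=a_1*\chi+2a_1*\chi(\xi-\frac12)$. At distance $y'$ inside the nearer edge, $0<\xi-\frac12\le C/(1+y')$. It follows that, uniformly in $b$,
$$1-D(b+y)=\frac b{y(2b+y)}+O\Big(\frac{\ln y}{y^2}\Big),\qquad y\ge2. \tag{26}$$
In particular $1-F=1/(2y)+O(y^{-2}\ln y)$.

The two-sided Laplace transform of $F$ is $G(p)/[p\cos(\pi p/2)]$ for $0<p<1$. With $\gamma$ denoting Euler's constant, as $p\to0$,
$$\int e^{-py}(1_{y>0}-F)\,dy=\tfrac12\big[-\ln p-\gamma+\ln(e/2)\big]+o(1).$$
Subtracting $\int_1^\infty e^{-py}dy/2y=\frac12(-\ln p-\gamma)+o(1)$ gives
$$\int_{-\infty}^L(1_{y>0}-F)\,dy=\tfrac12\ln(eL/2)+o(1)\qquad(L\to\infty). \tag{27}$$

Put $\kappa=(B-1)/\ell$ and fix $\Lambda\ge1$. We claim that, uniformly for $\kappa\le\Lambda$,
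$$e^{-b}=(1+o(1))\sqrt{e\beta}\,e^{-\beta}\cos k_F,\qquad \frac{\varepsilon'(B)}{\sigma(B)}=(1+o(1))\,4\pi v. \tag{28}$$
It suffices to prove this along sequences on which $\kappa\to-\infty$ or $\kappa$ converges.

In both cases we use one compactness argument. Suppose that solutions of $f+a_2*\chi f=f_0$ are uniformly bounded on $[-B,B]$, and that $f_0(B+\ell y)$ converges pointwise to a bounded function $j(y)$. The convolution terms are uniformly bounded and uniformly Lipschitz in $y$. Every subsequence therefore has a further subsequence converging to a bounded solution of Eq. (24). By uniqueness, $f(B+\ell y)$ converges to that solution.

**The case $\kappa\to-\infty$.** Let $c=\sqrt{1-B^2}$ and $\Omega=bc^2$. Then $\Omega\ge\frac34\min(b,|\kappa|)\to\infty$, and $\ell/c^2\le1/\Omega$. By Eq. (11),
$$k_F-\arcsin B=\int_0^1\frac{1_{x>B}-D}{\sqrt{1-x^2}}\,dx .$$
Split the integral at $x_1=B+\ell L$, with $L$ fixed. By dominated convergence, the part below $x_1$ is $\ell/c$ times the integral in Eq. (27), up to $o(\ell/c)$. Above $x_1$, the main term of Eq. (26) contributes
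$$\int_{x_1}^1\frac{\ell B\,dx}{(x^2-B^2)\sqrt{1-x^2}}=\frac\ell{2c}\ln\frac{\big(x_1c+B\sqrt{1-x_1^2}\big)^2}{x_1^2-B^2}=\frac\ell{2c}\Big[\ln\frac{2\Omega}L+o(1)\Big].$$

The remainder in Eq. (26) contributes $(\ell/c)\,O(\ln L/L)$ from $L<y<|\kappa|/2$, where $1-x^2\ge c^2/2$. From $y>|\kappa|/2$ it contributes $O(c\,\kappa^{-2}\ln|\kappa|)$. This is $o(\ell/c)$, since $c^2\le2\ell|\kappa|$. Letting $L\to\infty$ afterwards, we obtain
$$k_F-\arcsin B=\frac\ell{2c}\big[\ln(e\Omega)+o(1)\big].$$
The square of this quantity is $O(\ell\,\Omega^{-1}\ln^2\Omega)=o(\ell)$. Taking the sine and cosine of $k_F$ gives
$$\beta=b+\tfrac12\ln(e\Omega)+o(1),\qquad \cos k_F=c\,(1+o(1)).$$
For fixed $n<1$ this is the known relation between $B$ and $n$ [8,9]. It implies $B/v\to1$ and the first part of Eq. (28).

By Eqs. (3) and (9), the functions $\pi c\,\sigma$ and $c\,\varepsilon'/4B$ are bounded by one on $[-B,B]$. By Eq. (2), both of their driving terms tend to $j=1$. Both functions therefore tend to $\xi_\infty(0)$ at $x=B$, which proves the second part.

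**The case of finite $\kappa$.** This is the window in which $1-n$ is of order $\sqrt U$. Equation (11) and dominated convergence give
$$\frac\pi2-k_F=\sqrt{2\ell}\,[Y+o(1)],\qquad Y(\kappa)=\frac12\int_0^\infty\frac{F(-\kappa-y)}{\sqrt y}\,dy .$$
For $y<0$, expanding $S$ in exponentials gives $F(y)=\frac2\pi\sum_{j\ge0}(-1)^jG(p_j)e^{p_jy}/p_j$, with $p_j=2j+1$. For $\kappa>0$ we may integrate term by term:
$$Y=\sum_{j\ge0}\frac{(-1)^j(2j+1)^{j-1}}{j!}X^{2j+1},\qquad X=\frac{e^{-\kappa}}{\sqrt{2e}}.$$
This is the Lagrange inversion series for
$$Ye^{Y^2}=\frac{e^{-\kappa}}{\sqrt{2e}}. \tag{29}$$
The function $F$ is analytic in the strip $|{\rm Im}\,y|<\pi/2$, and is $O(e^{{\rm Re}\,y})$ in any narrower strip. Thus $Y$ is real analytic, and Eq. (29) holds for all real $\kappa$.

Now $\beta=1/\ell-Y^2+o(1)$ and $\cos k_F=\sqrt{2\ell}\,[Y+o(1)]$. Substituting Eq. (29) into $e^{-b}=e^{-1/\ell}e^{-\kappa}$ gives the first part of Eq. (28).

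The functions $\pi\sqrt\ell\,\sigma$ and $\sqrt\ell\,\varepsilon'/4$ are uniformly bounded on $[-B,B]$, because $|1-z^2|\ge u$. Their driving terms have the same limit, $j={\rm Re}\,[-2(\kappa+y+i\pi/2)]^{-1/2}$. They therefore have the same limit at $x=B$, and it is positive because $\sigma\ge S*\rho_0$. Since $v\to1$, the second part of Eq. (28) follows.

**Integration.** Inserting Eqs. (25) and (28) into Eq. (16), we find that uniformly for $\kappa\le\Lambda$,
$$\frac{d\Delta}{dk_F}=-(1+o(1))\frac8{\sqrt{2\pi}}\,v\sqrt\beta\,e^{-\beta}\cos k_F=(1+o(1))\frac{d\Delta_*}{dk_F}. \tag{30}$$

For $\kappa\ge\Lambda$, Eqs. (3) and (13) give $T\le C\sqrt\ell\,e^{-1/\ell}\Lambda e^{-\Lambda}$. Equation (11) and the exponential bound on $D$ give $\pi/2-k_F\le C\sqrt\ell\,e^{-\Lambda}$, so $1/\ell-\beta\le Ce^{-2\Lambda}$. By Eq. (12), $\Delta_1$ is asymptotic to the value of $\Delta_*$ at $n=1$. Hence
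$$|\Delta/\Delta_*-1|\le C\Lambda e^{-\Lambda}+o(1)\qquad(\kappa\ge\Lambda).$$

If $\kappa<\Lambda$, integrate Eq. (30) at fixed $U$ from the given density up to $\kappa=\Lambda$. Along this path $\beta$ increases and $\Delta_*$ decreases, so the same estimate holds. Letting $\Lambda\to\infty$ and using Eq. (23) proves (III).

### D. The Ratio over the Whole Phase Diagram

By Eqs. (9) and (16), $\delta-\Delta\le\varepsilon_0(B)-\varepsilon_0(0)$. Equation (19) gives $\theta(B)\le k_F$, so this difference is at most $4v^2/\sqrt{1+u^2}$. With Eq. (1),
$$\Delta/\delta\ge1-64/g^2. \tag{31}$$

For the BCS gap we evaluate $E_q$ at $q=0$ and use $\tau V\le MV=u$:
$$\Delta_\circ\le2\sqrt{1+\tau^2V^2}-2\sqrt{1-V^2}\le\delta+2V^2\le\delta\Big(1+\frac2M+\frac2{M^2}\Big). \tag{32}$$
Here $1/M=2kK/\pi$. By Eq. (15), this is bounded when $\beta$ is bounded, and tends to zero with $\beta$. Equations (31) and (32), together with (II), show that $\Delta/\Delta_\circ\to1$ as $g\to\infty$.

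Next choose $\beta_0$ so large that both asymptotic relations in (III) hold to within a factor of two for $\beta\ge\beta_0$. The bounds in (IV) then hold in that range. For $\beta<\beta_0$ the upper bound follows from (II), and Eq. (32) gives $\Delta_\circ\le C\delta$. It remains to bound $\Delta/\delta$ from below.

If $1/\ell\ge\beta_0$, there is a larger density at which $\beta=\beta_0$. By (I) and (III), $\Delta$ is at least a constant times $\ell^2$, and hence at least a constant times $\delta$. If $1/\ell<\beta_0$, we use $\Delta\ge\Delta_1$. The ratio $\Delta_1/\delta$ is positive and continuous in $U$, and tends to one as $U\to\infty$. It is therefore bounded below in this range.

Finally, suppose that $\beta\ge\beta_1$ for some fixed $\beta_1>0$. We show that $\Delta/\Delta_\circ$ stays away from one. If $k'\le0.1$, the ratio is below $0.80/0.82$. Otherwise $\Delta_\circ>\delta$, and we integrate Eq. (16) over $0<B<\ell\beta_1/2$, as Eq. (20) permits.

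On this interval $D(0)\ge(S*\bar\chi)(0)$, which is bounded below in terms of $\beta_1$. Also $-w'(x)\ge x$ on $(0,\ell\beta_1)\subset(0,1)$. Equation (9) therefore gives
$$\varepsilon'(B)\ge\frac{2\ell}\pi\int_0^{\beta_1}\big[{\rm sech}(b-y)-{\rm sech}(b+y)\big]\,y\,dy .$$
Thus $\delta-\Delta$ is at least $\ell^2$ times a positive constant depending only on $\beta_1$. Since $\delta<\pi^2\ell^2/4$, the ratio $\Delta/\delta$ stays away from one, and so does $\Delta/\Delta_\circ$. This completes the proof of (IV).

## 4. SUMMARY

The trends found numerically in Ref. [3] hold throughout the phase diagram. The exact gap decreases strictly with density up to half-filling, and BCS theory always overestimates it. For $U\ge2t$ the two gaps lie on opposite sides of their common dilute value at every density.

The BCS gap becomes asymptotically exact precisely when $g=U/[t\sin(\pi n/2)]$ tends to infinity. For small $g$ it is too large by the factor $2\pi/\sqrt g$, uniformly in density. In particular, the largest overestimate at a given weak coupling is asymptotic to $2\pi\sqrt{t/U}$, and is reached to leading order at half-filling.

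Near half-filling the fixed-density expansion of the Fermi rapidity fails and is replaced by Eq. (29). The Larkin-Sak formula for the gap nevertheless remains valid through this crossover.

The constants in (IV) have not been optimized, and no convergence rate is claimed in (III). The proofs rely on the Bethe Ansatz and do not address higher dimensions.
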